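\documentclass[preprintnumbers,amsmath,11pt,amssymb,floatfix,showpacs,nofootinbib]{revtex4}
\usepackage{bm}
\usepackage{amsfonts}

\begin{document}

\title{\Large Exact and linearly stable QCD ghost reconstruction of $f(T)$ gravity\\ in flat FRW universe}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
\textbf{Abstract:} We reconstruct $f(T)$ gravity from QCD ghost dark energy, keeping the time dependence of the trapping horizon and assuming no form for the scale factor. If the ghost is a barotropic source of non-negative density, no choice of $f$ removes its gradient instability. If the ghost density is supplied by torsion, a universe of dust and radiation has exactly one ever-expanding history on which that density stays non-negative. We obtain this history in closed form, together with all functions $f$ that generate it. It runs through the radiation and matter eras to a de Sitter attractor, and its dark energy crosses the phantom divide exactly once. Its linear perturbations are bounded to the future, uniformly in the wavenumber, if and only if the one integration constant of the reconstruction is positive.
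\end{abstract}

\pacs{98.80.-k; 04.50.Kd}

\maketitle

\section{Introduction}
The observed acceleration of the universe \cite{obs} is usually attributed to dark energy or to a modification of gravity. Ghost dark energy (GDE) is the proposal that the Veneziano ghost of QCD leaves a vacuum energy $\alpha H$ in an expanding universe, with $\alpha\sim\Lambda_{QCD}^3$ \cite{UZ,Ohta}. Relating this energy to the temperature of the trapping horizon \cite{Feng1,Feng2} gives, in a flat Friedmann-Robertson-Walker (FRW) universe,
\begin{equation}\label{gde}
\rho_{gde}=\alpha(1-\epsilon)H,\qquad \epsilon=-\frac{\dot H}{2H^2},\qquad \alpha>0 .
\end{equation}
Ref. \cite{GS} found three defects of this model in general relativity: there is no matter-dominated critical point, the de Sitter point is a saddle, and the squared speed of sound is negative.

One may hope to repair these defects in $f(T)$ gravity, where $T$ is the torsion scalar (see \cite{review} for a review). Two reconstructions are closest to ours. Chattopadhyay \cite{C} used (\ref{gde}) as the source, prescribed $a\propto t^n$, and obtained two models, both classified as unstable. Crossing of the phantom divide was left there as a problem. Karami et al. \cite{K} avoided a prescribed scale factor by identifying the ghost density with the torsion density, an idea that we adopt. They treated the approximation $\epsilon=0$ with dust, which has no crossing, and studied sub-horizon growth numerically. Later reconstructions from the full density (\ref{gde}) in other theories again prescribe the scale factor \cite{fG,EMSG}.

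The stability of such models is often judged by the sign of $\dot p/\dot\rho$ for an effective fluid \cite{C,Pradhan}, or by homogeneous perturbations \cite{FS}. The complete linear equations of $f(T)$ gravity were derived in \cite{LSB,IO,GK}. Ref. \cite{GOS} found that a barotropic fluid keeps its usual local stability conditions in scalar-torsion gravity.

In this work we solve the reconstruction problem for the full density (\ref{gde}) with dust and radiation, and we prove a necessary and sufficient condition for linear stability on all scales. The resulting model has a matter era, a de Sitter attractor and no gradient instability, and it crosses the phantom divide. Section II contains the reconstruction and the stability analysis. Section III collects the conclusions and their limits.

\section{The reconstruction scheme}
We set $8\pi G=1$ and use the action $\int d^4x\sqrt{-g}\,[f(T)/2+L_m]$ with the diagonal FRW tetrad, for which $T=-6H^2$. A dot denotes $d/dt$ and a prime denotes $d/dN$, where $N=\ln a$. The field equations are \cite{review}
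\begin{equation}\label{fr}
3H^2=\rho+\rho_T,\qquad 2\dot H+3H^2=-(p+p_T),
\end{equation}
where
\begin{equation}
\rho_T=\tfrac12(2Tf_T-f-T),\qquad \rho_T+p_T=2\dot H\,(f_T+2Tf_{TT}-1).
\end{equation}
In terms of $F=f_T$, $P=HF$ and $h=\rho+p$, they become
\begin{equation}\label{rec}
f=2\rho-12HP,\qquad \dot P=-\tfrac12h .
\end{equation}
Conversely, take any history with $H>0$ and $\dot H\neq0$, and any source with $\dot\rho=-3Hh$. Define $P$ and $f$ by (\ref{rec}). Then $\dot f=-12\dot HP=\dot TP/H$, so $f_T=P/H$ and both field equations hold. Hence (\ref{rec}) gives every $f$ that generates the history. The integration constant in $P$ is the coefficient of the familiar term $\sqrt{-T}$, which does not affect the background.

The ghost can enter in two ways. In Case I it is part of the source $\rho$, as in both models of \cite{C}. In Case II it is the torsion density $\rho_T$.

\subsection{Case I}
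For a given history, inserting (\ref{gde}) into (\ref{rec}) completes the reconstruction. For example, $a\propto t^n$ and $\rho=\rho_{gde}$ give
\begin{equation}\label{power}
f=\frac{(2n-1)\alpha\ln t+C_1}{t},\qquad t=n\sqrt{-6/T}.
\end{equation}
The first solution in \cite{C} has an additional term $4n/t^2$, which is incompatible with (\ref{rec}). Moreover, Eqs. (\ref{fr}) imply, for every $f$,
\begin{equation}\label{weff}
w_{eff}\equiv\frac{p+p_T}{\rho+\rho_T}=-1+\frac43\epsilon .
\end{equation}
For a power law this is the constant $-1+2/(3n)$. The accelerating behaviour reported in \cite{C} for $n=1/20$ therefore cannot occur on a solution of both field equations.

A different scale factor does not remove the instability. Let the ghost be separately conserved, with $\rho_{gde}\geq0$ and $h_{gde}\neq0$, so that $v_s^2=\dot p_{gde}/\dot\rho_{gde}$ is defined. Let $H>0$ for $0<a\leq a_1$. Equation (\ref{gde}) can be written as $(a^2H)'=2a^2\rho_{gde}/\alpha$, so
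\begin{equation}\label{finite}
\int_{-\infty}^{\ln a_1}a^2\rho_{gde}\,dN\leq\frac{\alpha}{2}\,a_1^2H(a_1)<\infty .
\end{equation}
Conservation gives $\rho_{gde}'=-3h_{gde}$ and $(a^2h_{gde})'=-(1+3v_s^2)\,a^2h_{gde}$. Suppose that $v_s^2\geq-1/3$ for all small $a$. Then $|h_{gde}|\geq c\,a^{-2}$ there, for some $c>0$. If $h_{gde}<0$, then $\rho_{gde}\to-\infty$ as $a\to0$, which is excluded. If $h_{gde}>0$, then $\liminf_{a\to0}a^2\rho_{gde}\geq3c/2$, which contradicts (\ref{finite}). We have proved the following.

\medskip\noindent\textbf{Result 1.} \emph{In any flat universe expanding from $a=0$, a conserved ghost fluid with $\rho_{gde}\geq0$ and $h_{gde}\neq0$ has $v_s^2<-1/3$ at arbitrarily small $a$, whatever $f$ and the other sources may be.}
\medskip

The constant $-1/3$ is optimal, since power laws with $n>1/2$ have $v_s^2=-1+1/(3n)$.

\subsection{Case II}
We now impose $\rho_T=\rho_{gde}$ and let the source be dust and radiation, $\rho=\rho_m+\rho_r$. Define
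\begin{equation}
H_*=\frac{\alpha}{3},\qquad E=\frac{H}{H_*},\qquad g=\frac{\rho_{gde}}{3H_*^2},\qquad
\varrho=\frac{\rho}{3H_*^2}=\frac{m}{a^3}+\frac{b^2}{a^4},
\end{equation}
with constants $m>0$ and $b\geq0$. Equations (\ref{gde}) and (\ref{fr}) give $g=E+E'/2=E^2-\varrho$. This is the Riccati equation
\begin{equation}\label{ric}
E'=2(E^2-E-\varrho).
\end{equation}
With $s=a^{-2}$ and $E=su_s/u$, it becomes linear:
\begin{equation}\label{lin}
u_{ss}=Qu,\qquad Q=b^2+\frac{m}{\sqrt s}.
\end{equation}
Since $Q$ is integrable at $s=0$, every solution has finite values $u(0)$ and $u_s(0)$ and is determined by them. Also,
\begin{equation}\label{I}
g=\frac{s^2}{u^2}\,I,\qquad I=u_s^2-Qu^2,\qquad I_s=\frac{m\,u^2}{2s^{3/2}} .
\end{equation}
If $u(0)\neq0$, then $E\to0$ and $I\to-\infty$ as $a\to\infty$, so the ghost density becomes negative. Otherwise we may normalize $u(0)=0$, $u_s(0)=1$. This solution is positive and strictly convex for all $s>0$, so $E$ is finite and $E>1$. It has $I(0)=1$, so $g>0$ by (\ref{I}). From now on $u$ denotes this solution.

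In the variable $x=1/a$, Eq. (\ref{lin}) is the system $du/dx=2xu_s$, $du_s/dx=2(b^2x+m)u$. Its coefficients are polynomials, so the series
\begin{equation}\label{series}
u=s\sum_{j\geq0}\nu_j a^{-j},\qquad \nu_0=1,\qquad j(j+2)\nu_j=4(m\nu_{j-3}+b^2\nu_{j-4}),
\end{equation}
with $\nu_j=0$ for $j<0$, converges for all $a>0$. Its first terms give
\begin{equation}\label{late}
E=1+\frac{2m}{5a^3}+\frac{b^2}{3a^4}+O(a^{-6}),\qquad g=1-\frac{m}{5a^3}-\frac{b^2}{3a^4}+O(a^{-6}).
\end{equation}

Equation (\ref{lin}) is the Schr\"odinger equation with an inverse square root potential, which Ishkhanyan solved in Hermite functions \cite{Ish}. We derive the form needed here. For $b>0$ put $\mu=m/(2b^{3/2})$, $\xi=2\mu+2\sqrt b/a$ and $u_\pm=u_s\pm bu$. The system becomes
\begin{equation}
\frac{du_+}{d\xi}=\frac{\xi}{2}u_+-\mu u_-,\qquad \frac{du_-}{d\xi}=-\frac{\xi}{2}u_-+\mu u_+ .
\end{equation}
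Hence $W=u_-$ is the parabolic cylinder function defined by
\begin{equation}
W_{\xi\xi}=\left(\frac{\xi^2}{4}-\mu^2-\frac12\right)W,\qquad W(2\mu)=1,\quad W_\xi(2\mu)=0 .
\end{equation}
Using $E=bs(u_++u_-)/(u_+-u_-)$, we obtain
\begin{equation}\label{H}
H=\sqrt{\frac{\rho_r}{3}}\;\frac{W_\xi+(\xi/2+\mu)W}{W_\xi+(\xi/2-\mu)W}.
\end{equation}
For $b=0$ the series (\ref{series}) is hypergeometric. With $y=4\varrho/9=4\rho_m/(3\alpha^2)$,
\begin{equation}\label{Edust}
u_s={}_0F_1(;\tfrac23;y),\qquad E(y)=\frac{{}_0F_1(;\frac23;y)}{{}_0F_1(;\frac53;y)} .
\end{equation}

To apply (\ref{rec}) we need $\dot H\neq0$. We shall use a \emph{sign rule}, which follows from an integrating factor: if $Y'=\sigma Y+\tau$ with $\tau>0$ on an interval, and $Y\geq0$ at one point, then $Y>0$ at all later points of the interval, including its right endpoint. Differentiating (\ref{ric}) gives $E''=(4E-2)E'-2\varrho'$, with $-2\varrho'>0$. By (\ref{late}), $E'<0$ at late times, so the sign rule gives $E'<0$ at all times. Thus $0<g<E$, and
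\begin{equation}\label{bounds}
0<\epsilon<1,\qquad \sqrt\varrho<E<\tfrac12+\sqrt{\varrho+\tfrac14},\qquad 0<\frac{\rho_{gde}}{3H^2}<\frac{H_*}{H}.
\end{equation}
In particular $H$ is an increasing function of $\rho$ and maps $(0,\infty)$ onto $(H_*,\infty)$. Since $dP=d\rho/(6H)$, Eq. (\ref{rec}) gives
\begin{equation}\label{f}
T=-6H^2,\qquad f=2\rho-12HP,\qquad P=H_*F_*+\int_0^\rho\frac{d\tilde\rho}{6H(\tilde\rho)} .
\end{equation}
The integration constant $F_*$ is the limit of $f_T$ at $T_*=-6H_*^2$.

For dust the integral is elementary in $u_s$. Indeed $P'=-\frac32H_*\varrho/E$, and $\varrho/E=su_{ss}/u_s=-\frac12(\ln u_s)'$. Therefore $P=H_*(F_*+\frac34\ln u_s)$, and
\begin{equation}\label{fdust}
T=-\frac23\alpha^2E(y)^2,\qquad
f=\alpha^2\left\{\frac32y-E(y)\left[\frac43F_*+\ln{}_0F_1(;\tfrac23;y)\right]\right\}.
\end{equation}

\medskip\noindent\textbf{Result 2.} \emph{For given $\alpha$, $m$ and $b$, exactly one history with $\rho_T=\rho_{gde}\geq0$ expands to $a=\infty$. It exists for all $a>0$ and is given by (\ref{H}), or by (\ref{Edust}) if $b=0$. On its range $T<T_*$, the functions that generate it are exactly the one-parameter family (\ref{f}), which reduces to (\ref{fdust}) if $b=0$.}
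\medskip

By (\ref{bounds}), the integral in (\ref{f}) is smaller than $\sqrt{\rho/3}<H$, and its ratio to $H$ tends to $1$ as $\rho\to\infty$. Hence $f_T\to1$ and $f/T\to1$ at early times. It also follows that the usual normalization $f_T=1$ at the present time \cite{K} forces $F_*>0$.

The condition $f\to0$ as $T\to0$, used in \cite{C}, can always be met. The history never enters $T>T_*$, and $f$ is $C^2$ up to $T_*$ because $f_T+2Tf_{TT}=dP/dH\to5/4$. So $f$ has a $C^2$ continuation that equals $T$ near $T=0$.

We turn to the equations of state. Put $\Omega=\varrho/E^2\in(0,1)$ and $\lambda=-\varrho'/\varrho=3+b^2/(ma+b^2)$. Then $\epsilon=1-E(1-\Omega)$ and $\Omega'=(4\epsilon-\lambda)\Omega$, so
\begin{equation}
K\equiv\frac{\epsilon'}{E}=2\epsilon(1-\Omega)+\Omega'=2\epsilon(1+\Omega)-\lambda\Omega .
\end{equation}
Differentiating the last expression gives
\begin{equation}
K'=\left[2E(1+\Omega)+2\epsilon-\lambda\right]K+2\epsilon(1-\Omega)(\lambda-2\epsilon)-\lambda'\Omega .
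\end{equation}
The inhomogeneous part is positive, because $\lambda\geq3$, $\lambda'\leq0$ and $0<\epsilon<1$. By (\ref{late}), $K<0$ at late times, so the sign rule gives $K<0$ always. Thus $\epsilon$ decreases strictly to $0$. Its limit as $a\to0$ is that of $\lambda/4$, since $E/\sqrt\varrho\to1$. This determines the behaviour of $w_{eff}$ through (\ref{weff}).

The equation of state of the dark energy is $w_T=p_T/\rho_T=-1-g'/(3g)$. From (\ref{ric}),
\begin{equation}\label{gp}
g'=4(E-1)g-\frac{m}{a^3},\qquad g''=(4E-7)g'+4gJ,\qquad J=2g+E-3 .
\end{equation}
At late times $g'>0$ by (\ref{late}). If $g'>0$ held always, we would have $g<1$ and hence $4E>m/a^3$. This contradicts $E=O(a^{-2})$ as $a\to0$. So $g'$ has a last zero $N_c$.

At $N_c$ we have $g''\geq0$, hence $J\geq0$, and also $J'=2g'+E'<0$. Therefore $J>0$ on a maximal interval $(N_1,N_c)$. On this interval $g'<0$, since otherwise the sign rule would give $g'(N_c)>0$. So $J'<0$ throughout the interval, and $J$ cannot vanish at a finite $N_1$. It follows that $g'<0$ for all $N<N_c$.

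\medskip\noindent\textbf{Result 3.} \emph{The parameter $w_{eff}$ decreases strictly from $1/3$ (from $0$ if $b=0$) to $-1$. There is thus a single transition to acceleration, after which the effective strong energy condition is violated. The dark energy crosses the phantom divide exactly once, from $w_T>-1$ to $w_T<-1$, and $w_T\to-1$ as $a\to\infty$.}
\medskip

As an illustration, take $b=0$ and $\varrho=0.4$ today. The first four terms of each series in (\ref{Edust}) give $E\simeq1.2812/1.1103\simeq1.154$. Then $\Omega\simeq0.30$, $w_T\simeq-1.06$, and the deceleration parameter is about $-0.61$. At the same $\Omega$, the $\epsilon=0$ model of \cite{K} has $w_T\simeq-0.77$.

\subsection{Discussion on the stability}
We use the linearized equations of Golovnev and Koivisto \cite{GK}, which include all components of the tetrad. Let the source consist of separately conserved barotropic fluids, with $h_i=\rho_i+p_i$ and $c_i^2=dp_i/d\rho_i$. Write the metric as $-(1+2\phi)dt^2+a^2(1-2\psi)d\bm{x}^2$ and the covariant spatial velocity of fluid $i$ as $-\nabla v_i$. For a real mode of wavenumber $k>0$, Eqs. (8) and (11) of \cite{GK} read
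\begin{equation}\label{con}
F(\dot\psi+H\phi)+\dot F\psi=\frac12\sum_ih_iv_i,\qquad
-\frac{k^2}{a^2}F\psi=\frac12\sum_i(\delta\rho_i+3Hh_iv_i).
\end{equation}
The conservation laws have their usual form,
\begin{equation}\label{cons}
\frac{d}{dt}\frac{\delta\rho_i}{h_i}=3\dot\psi-\frac{k^2}{a^2}v_i,\qquad
\dot v_i=\phi+c_i^2\left(\frac{\delta\rho_i}{h_i}+3Hv_i\right).
\end{equation}
By Sections 4--6 of \cite{GK}, each tensor amplitude $\gamma$ satisfies
\begin{equation}\label{tensor}
\frac{d}{dt}\left(a^3F\dot\gamma\right)+aFk^2\gamma=0,
\end{equation}
the vector perturbation of the metric is proportional to $1/(a^2F)$, and the pseudoscalar part of the tetrad drops out.

We pass to the standard variables of the spatially flat slicing,
\begin{equation}
d_i=\frac{\delta\rho_i}{h_i}-3\psi,\qquad V_i=v_i+\frac{\psi}{H},\qquad
A=\phi+\frac{d}{dt}\frac{\psi}{H},\qquad B=-\frac{k^2\psi}{a^2H}.
\end{equation}
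Using $\dot P=-h/2$, we find that wherever $F\neq0$, Eqs. (\ref{con}) and (\ref{cons}) form the closed system
\begin{align}
\dot d_i&=-\frac{k^2}{a^2}V_i-B, & \dot V_i&=A+c_i^2(d_i+3HV_i),\label{sys}\\
A&=\frac{1}{2P}\sum_ih_iV_i, & B&=\frac{1}{2P}\sum_ih_i(d_i+3HV_i).\label{AB}
\end{align}
Differentiating $a^3PB$, with $\dot h_i=-3H(1+c_i^2)h_i$, gives
\begin{equation}\label{slip}
\dot B+3HB=-\left(\frac{k^2}{a^2}+\frac{3H\dot F}{F}\right)A,
\qquad\text{that is,}\qquad
\frac{k^2}{a^2}(\phi-\psi)=-\frac{3H\dot F}{F}A .
\end{equation}
This is the slip relation, Eqs. (6) and (9) of \cite{GK}, once the factor $a^{-2}$ that accompanies $f_{TT}$ is restored in the latter. The pressure equation then follows from the Bianchi identity. Hence (\ref{sys}) and (\ref{AB}) describe the whole scalar sector, with no sub-horizon approximation. The ratio $\dot p_T/\dot\rho_T$ does not appear in them.

\begin{description}
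\item[Case I:] Use the variables $(d_i,kV_i)$. As $k\to\infty$, the quantities $kA$ and $B$ are combinations of these with bounded coefficients. The terms of order $k$ in (\ref{sys}) therefore decouple and give the frequencies $\omega^2=c_i^2k^2/a^2$ for every $f$, in agreement with \cite{GOS}. By Result 1, a barotropic ghost fluid has epochs in which short waves grow at a rate proportional to $k$. No reconstruction of this type is stable.

\item[Case II:] Consider homogeneous perturbations first. In general relativity, (\ref{ric}) is the equation of motion and $u(0)/u_s(0)$ is a free datum. A small nonzero value gives $\delta E\propto a^2$, which is the unstable direction of the saddle found in \cite{GS}. For $b=0$ our history is the orbit that enters this saddle. (Ref. \cite{GS} identifies that orbit with the curve $w_{gde}=-1$, but Result 3 shows that it only crosses this curve.) In the reconstructed theory the free datum is absent, because the Friedmann equation is the algebraic relation $H=H(\rho)$. Every flat solution with $H>H_*$, containing any amounts of dust and radiation, starts with $3H^2/\rho\to1$ and ends with $H\to H_*$.

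For inhomogeneous perturbations, suppose first that $F_*>0$. Fix any time $t_0$, and choose units with $H_*=1$ and $a(t_0)=1$. For $t\geq t_0$ we have
\begin{equation}\label{bg}
1\leq H\leq H(t_0),\quad P\geq F_*,\quad h_m\propto a^{-3},\quad h_r\propto a^{-4},\quad \int_{t_0}^\infty\frac{dt}{a}\leq1 .
\end{equation}
Below, $C$ and the constants in $O(\cdot)$ depend on the background and on $t_0$, but not on $k$ or $t$. Put $\kappa=\sqrt{1+k^2}$, and measure a scalar perturbation by
\begin{equation}
\mathcal N^2=d_m^2+\kappa^4V_m^2+d_r^2+\frac{\kappa^2}{a^2}V_r^2 .
\end{equation}
This controls both density contrasts, the velocity divergence of the dust and the velocity of the radiation. If $b=0$, the radiation variables are omitted.

A direct estimate of $\mathcal N$ loses a factor $\kappa$, because $V_r$ drives $V_m$ through $A$. We remove this term by a change of variables. Let
\begin{equation}
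\beta=\frac{a^2h_r}{2P},\qquad Z=\kappa^2V_m+\beta d_r,\qquad \Theta=\frac{\sqrt3\,\kappa}{a}V_r,\qquad X=(d_m,Z,d_r,\Theta).
\end{equation}
Both $\beta$ and $\dot\beta=\beta\,[h/(2P)-2H]$ are $O(a^{-2})$. In particular $C^{-1}\mathcal N\leq|X|\leq C\mathcal N$. With $c_m^2=0$ and $c_r^2=1/3$, Eqs. (\ref{sys}) become
\begin{align}
\dot d_m&=-\frac{k^2}{\kappa^2a^2}(Z-\beta d_r)-B,\nonumber\\
\dot Z&=\frac{h_m}{2P}(Z-\beta d_r)+\frac{h_r}{2P}V_r+\dot\beta d_r-\beta B,\nonumber\\
\dot d_r&=-\frac{\kappa}{\sqrt3\,a}\Theta+\frac{\Theta}{\sqrt3\,\kappa a}-B,\nonumber\\
\dot\Theta&=\frac{\kappa}{\sqrt3\,a}d_r+\frac{\sqrt3\,\kappa}{a}A .
\end{align}
By (\ref{AB}) and (\ref{bg}), each of $\kappa A$, $B$ and $h_rV_r$ is $O(a^{-3})|X|$. The first terms of the last two equations cancel in $d|X|^2/dt$. Every other term on the right is $O(a^{-1})|X|$. Hence $d|X|^2/dt\leq Ca^{-1}|X|^2$, and Gronwall's inequality with (\ref{bg}) gives the first of the bounds
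\begin{equation}\label{sb}
\mathcal N(t)\leq C\,\mathcal N(t_0),\qquad k^2\left(|\phi|+|\psi|\right)\leq\frac{C}{a}\,\mathcal N(t_0).
\end{equation}
The second follows from $k^2\psi=-a^2HB$ and (\ref{slip}), since $\dot F/F=2\epsilon H-h/(2P)$ is bounded.

For tensor modes put $\mathcal E=a^2\dot\gamma^2+\kappa^2\gamma^2$. Equation (\ref{tensor}) gives
\begin{equation}
\dot{\mathcal E}=-\left(4H+\frac{2\dot F}{F}\right)a^2\dot\gamma^2+2\gamma\dot\gamma
\leq\left(\frac{2|\dot F|}{F}+\frac1a\right)\mathcal E .
\end{equation}
Both $P$ and $H$ decrease to positive limits, so $|\dot F|/F\leq|\dot P|/P+|\dot H|/H$ is integrable. Therefore
\begin{equation}\label{tb}
\mathcal E(t)\leq C\,\mathcal E(t_0).
\end{equation}
The vector perturbation of the metric is $O(a^{-2})$. By momentum conservation the vortical velocities scale as $1/(a^4h_i)$, so they are bounded.

It remains to treat $F_*\leq0$. If $F_*<0$, then $P$ passes through a simple zero at some time $t_1$. This is a regular singular point of (\ref{tensor}) with both exponents equal to zero. For every $k$, a solution diverges as $\ln|t-t_1|$.

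If $F_*=0$, then $a^3F\to m/2>0$ by (\ref{f}). For a bounded solution of (\ref{tensor}), $a^3F\dot\gamma$ converges because $aF$ is integrable, and the limit must be zero. If two independent solutions were bounded, their constant Wronskian $a^3F(\gamma_1\dot\gamma_2-\gamma_2\dot\gamma_1)$ would vanish, which is impossible. So for every $k$ there is an unbounded solution.
\end{description}

\noindent\textbf{Result 4.} \emph{The model (\ref{f}) is linearly stable if and only if $F_*>0$. In that case, for every initial time $t_0$, vector modes are bounded and (\ref{sb}) and (\ref{tb}) hold for all $t\geq t_0$ and all $k>0$, with $C$ independent of $t$ and $k$. If $F_*\leq0$, there is an unbounded tensor mode at every $k$. In particular, the model normalized by $f_T=1$ today is stable.}
\medskip

These bounds leave room for the formation of structure. For dust alone, (\ref{sys}) gives $\dot V_m=-V_m\dot P/P$, so $S=PV_m$ is constant. The comoving density contrast is $\hat\delta=d_m+3HV_m=2PB/\rho_m$, and (\ref{slip}) integrates to
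\begin{equation}\label{growth}
\hat\delta=P\left[C_2-S\int^t\left(\frac{k^2}{a^2}+\frac{3H\dot F}{F}\right)\frac{dt}{P^2}\right].
\end{equation}
This holds on all scales and for any $f$ with $F\neq0$. For $F=1$ it is Heath's integral \cite{Heath}. Without the term in $\dot F$, it solves the quasi-static equation of \cite{ZH} that was integrated numerically in \cite{K}. In the matter era $P\simeq H\propto a^{-3/2}$, so sub-horizon modes grow as $\hat\delta\propto a$.

\section{Concluding remarks}
We have reconstructed $f(T)$ gravity from the trapping-horizon form of QCD ghost dark energy without prescribing the scale factor. Case I shows that the instability of a barotropic ghost source is not caused by the power-law ansatz. It follows from the form of $\rho_{gde}$, and no function $f$ removes it.

In Case II, positivity of the ghost density selects a single ever-expanding history, given exactly by (\ref{H}) or (\ref{Edust}). It has the standard radiation and matter eras, one transition to acceleration and a de Sitter attractor. Its dark energy crosses the phantom divide, as sought in \cite{C}, with no additional term in the equation of state. The constant $F_*$ is invisible in the background, but its sign decides linear stability. It has been argued that the ghost has no meaningful speed of sound because it does not propagate \cite{Feng2}. The action (\ref{f}) realizes this at linear order, since its only scalar modes are those of dust and radiation.

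These conclusions have three limits. First, they concern linear perturbations of a flat universe of perfect fluids. Any additional modes of $f(T)$ gravity are absent at this order, and our results do not settle the associated question of strong coupling \cite{GG}. Second, when radiation is included, $f$ depends on the constant $\mu$ as well as on $\alpha$ and $F_*$. For matter with a different $\mu$ the same $f$ still has the attractor, but $\rho_T=\rho_{gde}$ is no longer exact. Third, we have not fitted the model to data. Its background has as many parameters as flat $\Lambda$CDM and a fixed direction of phantom crossing, so such a fit would be a sharp test.

\end{document}
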